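\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\td}{\widetilde}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Lg}{\mathfrak{L}_G}
\newcommand{\Rg}{\mathfrak{R}_G}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[A sharp Russo--Dye theorem]{A sharp Russo--Dye theorem for
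free semigroupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable directed graph with the uniform aperiodic
path property. We prove that every operator of norm at most
$1-2/m$ in the free semigroupoid algebra $\Lg$ is the average of
$m$ isometries in $\Lg$, and that this radius is optimal for every
such graph. Thus the $6k$ isometries in the theorems of
Davidson--Katsoulis--Pitts and Katsoulis--Kribs can be replaced by
$2k$, and by no smaller number. More generally, any convex
coefficients $\lambda_j$ may be prescribed when the norm is at most
$1-2\max\lambda_j$. These decompositions exist in the weakly closed
algebra of any Cuntz--Krieger--Toeplitz family for $G$, and hence
in every free semigroup algebra on two or more generators. Apart
from isolated vertices, the hypothesis on $G$ is necessary: without
it the isometries do not even span $\Lg$.
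\end{abstract}

\maketitle

\section{Introduction}

In \cite{DKP}, Davidson, Katsoulis and Pitts showed that an
operator of norm less than $1-1/k$ in a free semigroup algebra is
the average of $6k$ isometries in the algebra. Katsoulis and Kribs
\cite[Theorem 4.6]{KK} obtained the same estimate for the free
semigroupoid algebra $\Lg$ of a graph with the uniform aperiodic
path property, and asked what happens for other graphs. We know of
no later improvement of this estimate. Both results are relatives
of the Russo--Dye theorem \cite{RD}; see \cite{AK,Dav} for nest
algebras. For unital $\ca$-algebras the quantitative problem is
settled: Kadison and Pedersen \cite{KaP} proved that an element of
norm less than $1-2/m$ is the mean of $m$ unitaries, and Haagerup,
Kadison and Pedersen \cite{HKP} included the case of equality.
Their arguments use adjoints and polar decompositions, which are
not available in $\Lg$. In this paper we prove that the same bound,
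equality included, holds for the isometries of $\Lg$, and that it
is optimal.

Notation and background are collected in $\S 2$. In $\S 3$ we write
a multiple of the row $[\,I\ \ 0\,]$ as a convex combination of row
isometries, by solving a linear fixed point equation. This handles
the open ball of radius $1-2/m$ in any algebra which has the
factorization property of \cite{DKP,KK} and two isometries with
orthogonal ranges. On the boundary of that ball one has to factor
positive operators which need not be invertible. In $\S 4$ we prove
a Szego-type theorem for this purpose.

The main result is Theorem~\ref{main} in $\S 5$: if $\lambda_j>0$
sum to one and $\|A\|\le 1-2\max\lambda_j$, then
$A=\sum\lambda_jV_j$ for isometries $V_j\in\Lg$. In the same section
we prove optimality and determine all graphs for which the convex
hull of the isometries contains the open unit ball, which answers
the question in \cite[Remark 4.7]{KK}. In $\S 6$ we extend the main
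result to arbitrary Cuntz--Krieger--Toeplitz families, and so to
the original setting of \cite{DKP}.

\section{Preliminaries}

Let $G$ be a countable directed graph. Paths $w=e_k\cdots e_1$ are
read from right to left, and have source $s(w)$, range $r(w)$ and
length $|w|$. Vertices are the paths of length zero. A \emph{loop}
is a path of positive length with $s(w)=r(w)$; it is
\emph{vertex-simple} if its edges have distinct ranges. An
\emph{exit} of a vertex-simple loop is an edge which starts on the
loop but does not belong to it. A \emph{sink} is a vertex at which
no edge starts. A sink is \emph{isolated} if no edge ends there.

The space $\H_G$ has an orthonormal basis $\{\xi_w\}$ indexed by the
paths. Put $L_v\xi_w=\xi_{vw}$ and $R_v\xi_w=\xi_{wv}$ when these
concatenations are allowed, and zero otherwise. For a vertex $x$
write $P_x=L_x$, $Q_x=R_x$ and $\H_x=Q_x\H_G$. The $\wot$-closed
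algebras generated by the $L_v$ and by the $R_v$ are $\Lg$ and
$\Rg$, and each is the commutant of the other \cite{KP1}. The
subspaces $\H_x$ reduce $\Lg$. The closed span $\H_{\ge d}$ of
$\{\xi_w:|w|\ge d\}$ is invariant for $\Lg$.

By a \emph{Cuntz--Krieger--Toeplitz (CKT) family} for $G$ on $\H$ we
mean pairwise orthogonal projections $P_x$ with sum $I$, together
with operators $S_e=P_{r(e)}S_e$ such that
$S_e^*S_f=\delta_{ef}P_{s(e)}$. Products along paths are written
$S_w$. We use the Wold decomposition \cite{MS,JK} in the following
form, valid for every countable graph \cite[\S4]{DDL}. The subspace
\[
\H_c=\bigcap_{d\ge1}\ \bigvee_{|w|=d}S_w\H
\]
reduces the family and is spanned by the subspaces $S_e\H_c$. On
$\H_c^\perp$ the family is unitarily equivalent to a direct sum of
restrictions of $\{L_e,P_x\}$ to subspaces $\H_y$.

The graph has the \emph{uniform aperiodic path property} if every
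vertex is the source of an infinite path which is not eventually
periodic. Kribs and Power \cite{KP2} proved that this holds if and
only if $\Lg$ contains two isometries with orthogonal ranges. We
recall their construction in the form we need.

\begin{lem}\label{graph}
A countable directed graph has the uniform aperiodic path property
if and only if it has no sinks and every vertex-simple loop has an
exit. In that case, the $\wot$-closed algebra generated by any CKT
family for $G$ contains two isometries with orthogonal ranges.
\end{lem}

\Prf No aperiodic infinite path starts at a sink or on a loop
without an exit. Conversely, suppose $G$ has neither. Call a vertex
$z$ \emph{double} if there are distinct loops $a_z,b_z$ at $z$ which
meet $z$ only at their ends. List the vertices as $x_1,x_2,\dots$,
with each one occurring twice, and choose paths $w_i$ with source
$x_i$ as follows.

If some path $w$ leads from $x_i$ to a double vertex $z$, put
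$w_i=a_z^{\,i}b_zw$. Otherwise infinitely many vertices can be
reached from $x_i$. Indeed, if there were finitely many, they would
include a strongly connected set which no edge leaves. This set
would contain a vertex-simple loop, and the source of an exit would
be double. So we may take $w_i$ to end at a vertex where no earlier
$w_j$ ends; this vertex is not double.

Since $S_{a_z}^*S_{b_z}=0$, the $S_{w_i}$ have pairwise orthogonal
ranges. Summing over the first, and then over the second,
occurrences of the vertices gives the two isometries. Applied to
$\Lg$, this also gives the uniform aperiodic path property, by
\cite{KP2}. \bx

We write $|T|^2=T^*T$, also for rectangular operator matrices. If
$S,S'$ are isometries with orthogonal ranges in an algebra $\A$,
then $S_i=S^iS'$ is a sequence of isometries in $\A$ with pairwise
orthogonal ranges, and
\begin{equation}\label{fold}
\Big|\sum_iS_iX_i\Big|^2=\sum_i|X_i|^2 .
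\end{equation}
If $\A$ is $\wot$-closed, this also applies to infinite sums with
bounded right side. For a tuple $S=(S_1,\dots,S_N)$, let $\J(S)$ be
the norm closed span of the nonempty words in the $S_k$.

A \emph{system of weights} is a list of positive numbers
$\lambda_1,\dots,\lambda_m$ with sum $1$. We always write
$\lambda=\max_j\lambda_j$. We shall use the \emph{polygon
inequality}: if none of the numbers $a_1,\dots,a_n\ge0$ exceeds the
sum of the others, then $\sum a_j\omega_j=0$ for some unimodular
scalars $\omega_j$.

\section{Convex Combinations Of Row Isometries}

The following identity is the source of the constant $1-2\lambda$.

\begin{prop}\label{rows}
Let $\lambda_1,\dots,\lambda_m$ be a system of weights with
$\lambda\le1/2$, and put $\rho=1-2\lambda$. Let
$S=(S_1,\dots,S_{m+1})$ be isometries with pairwise orthogonal
ranges. Then there are isometries $U_j\in\rho I+\J(S)$ and
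$T_j\in\J(S)$, $1\le j\le m$, such that $U_j^*T_j=0$ for each $j$,
and
\[
\sum_j\lambda_jU_j=\rho I \qand \sum_j\lambda_jT_j=0 .
\]
\end{prop}

\Prf Choose unimodular $\omega_j$ with $\sum\lambda_j\omega_j=0$. We
also need scalars $c_{jk}$, $1\le j,k\le m$, with
\begin{equation}\label{coeff}
|c_{jk}|^2=\rho\,\delta_{jk}+\lambda\lambda_k \qand
\sum_j\lambda_jc_{jk}=0 .
\end{equation}
Fix $k$. After division by $\sqrt{\lambda\lambda_k}$, the required
lengths $\lambda_j|c_{jk}|$ become $\lambda_j$ for $j\ne k$, and
$\ell=(\lambda_k^2+\rho\lambda_k/\lambda)^{1/2}$ for $j=k$. Since
$0\le\rho\lambda_k/\lambda\le1-2\lambda_k$, we have
$\lambda_k\le\ell\le1-\lambda_k$. As every $\lambda_j\le1/2$, the
polygon inequality applies and gives (\ref{coeff}).

Let $E=[\,I\ \ 0\,]$ and $E'=[\,0\ \ I\,]$. Consider the equations
\begin{equation}\label{fixed}
W_j=\rho E+\sum_{k=1}^mc_{jk}S_k(E-W_k)
+\sqrt\lambda\,\omega_jS_{m+1}E',\qquad 1\le j\le m,
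\end{equation}
for $1\times2$ matrices $W_j$ over the Banach algebra
$\bbC I+\J(S)$. By (\ref{fold}) and (\ref{coeff}),
\[
\Big\|\sum_kc_{jk}S_kZ_k\Big\|^2\le(\rho+\lambda)\max_k\|Z_k\|^2
=(1-\lambda)\max_k\|Z_k\|^2 .
\]
So (\ref{fixed}) has a solution $W_j=[\,U_j\ \ T_j\,]$, by the
contraction principle. The equations show that $U_j-\rho I$ and
$T_j$ lie in $\J(S)$, and that $\sum\lambda_jW_j=\rho E$.

It remains to prove that each $W_j$ is an isometry. From
(\ref{fixed}),
\[
|W_j-\rho E|^2=\rho\,|E-W_j|^2+\lambda\sum_k\lambda_k|E-W_k|^2
+\lambda|E'|^2 .
\]
Expanding the squares, and using $\sum\lambda_kW_k=\rho E$, we find
\begin{align*}
|W_j-\rho E|^2-\rho\,|E-W_j|^2&=2\lambda\big(|W_j|^2-\rho|E|^2\big),\\
\sum_k\lambda_k|E-W_k|^2&=(1-2\rho)|E|^2+\sum_k\lambda_k|W_k|^2 .
\end{align*}
As $|E|^2+|E'|^2$ is the identity matrix $I_2$, these combine to give
\[
2|W_j|^2=I_2+\sum_k\lambda_k|W_k|^2 .
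\]
Averaging over $j$ yields $\sum\lambda_k|W_k|^2=I_2$, and hence
$|W_j|^2=I_2$. \bx

Following \cite{KK}, say that a unital operator algebra $\A$ has the
\emph{factorization property} if, whenever $A\in\A$ and $\|A\|<1$,
there is an $X\in\A$ with $|X|^2=I-|A|^2$. The next result sharpens
the abstract theorem of \cite{DKP} recorded in
\cite[Theorem 4.2]{KK}, and supplies its converse.

\begin{thm}\label{abstract}
Let $\A$ be a unital norm closed operator algebra which contains two
isometries with orthogonal ranges. The following are equivalent:
\begin{itemize}
\item[(i)] $\A$ has the factorization property.
\item[(ii)] For every system of weights, each $A\in\A$ with
$\|A\|<1-2\lambda$ equals $\sum\lambda_jV_j$ for some isometries
$V_j\in\A$.
\item[(iii)] The convex hull of the isometries in $\A$ contains the
open unit ball.
\end{itemize}
\end{thm}

\Prf Assume (i) and let $A=(1-2\lambda)B$ with $\|B\|<1$. Choose
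$X\in\A$ with $|B|^2+|X|^2=I$. Then the operators $V_j=U_jB+T_jX$
given by Proposition~\ref{rows} satisfy (ii). Equal weights show
that (ii) implies (iii). Finally, if $A=\sum\lambda_jV_j$ is a convex
combination of isometries, then
$I-|A|^2=\sum\lambda_j|V_j-A|^2$, and (i) follows from
(\ref{fold}). \bx

\section{Szego Factorization Without Invertibility}

When $\|B\|=1$, the equation $|X|^2=I-|B|^2$ may have no solution in
$\Lg$. For two loops $e,f$ at a single vertex, $B=h(L_e)$ is an
example whenever $h$ is a non-inner extreme point of the unit ball
of $H^\infty$; see \cite{JM} for a study of this problem. We show
that adding a suitable term $|YB|^2$ restores factorization. The use
of the Wold decomposition follows the invertible case, due to
Popescu \cite{Pop} and Katsoulis and Kribs \cite[Theorem 3.2]{KK}.
The additional work is to show that the Cuntz--Krieger part vanishes.

\begin{thm}\label{szego}
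Let $G$ be a countable directed graph with the uniform aperiodic
path property, and let $B,Y\in\Lg$ with $\|B\|\le1$. Suppose that
\[
(I-BB^*)^{1/2}\eta\in\ran Y^*
\]
for a dense set of vectors $\eta$. Then there is an $X\in\Lg$ with
\[
|X|^2=I-|B|^2+|YB|^2 .
\]
\end{thm}

\Prf Put $D=(I-B^*B)^{1/2}$ and $D_*=(I-BB^*)^{1/2}$, so that
$BD=D_*B$. Define $K\xi=D\xi\oplus YB\xi$, and let $\K$ be the
closure of the range of $K$. We must factor $T=K^*K$. As $B$ and
$YB$ commute with $\Rg$, the operator $T$ commutes with each $Q_x$
and satisfies $R_e^*TR_f=\delta_{ef}TQ_{r(e)}$. Hence the formulas
$\td R_wK=KR_w$ define a CKT family on $\K$ for the transposed graph.
The subspace $\K_c$ in its Wold decomposition is
\[
\K_c=\bigcap_d\overline{K\H_{\ge d}} .
\]

We claim that $\K_c=\{0\}$. Let $\zeta\oplus\zeta'\in\K_c$, and
choose $\theta_d\in\H_{\ge d}$ with $K\theta_d\to\zeta\oplus\zeta'$.
Since $YB\theta_d\in\H_{\ge d}$, we have $\zeta'=0$. If
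$D_*\eta=Y^*\eta'$, then
\[
(B\zeta,\eta)=\lim_d(BD\theta_d,\eta)=\lim_d(B\theta_d,D_*\eta)
=\lim_d(YB\theta_d,\eta')=0 .
\]
Thus $B\zeta=0$, and so $\K_c\subseteq\ker B\oplus0$. Now $\ker B$ is
invariant for $\Rg$, and $K\zeta=\zeta\oplus0$ for $\zeta\in\ker B$.
Therefore $\td R_w(\zeta\oplus0)=R_w\zeta\oplus0$ for such $\zeta$.
For each $d$, the subspaces $\td R_w\K_c$ with $|w|=d$ span $\K_c$.
Hence $\K_c\subseteq\H_{\ge d}\oplus0$ for all $d$, proving the claim.

The Wold decomposition now gives an isometry
$J:\K\to\H_G^{(\infty)}$ with $J\td R_w=R_w^{(\infty)}J$ for all
paths $w$. The entries $X_i$ of the column $JK$ commute with $\Rg$,
so they lie in $\Lg$, and $\sum|X_i|^2=T$. Apply Lemma~\ref{graph}
and (\ref{fold}). \bx

The range condition will be met by choosing the isometries in
Proposition~\ref{rows} at random.

\begin{lem}\label{random}
Let $S_{k,a}$, for $1\le k\le N$ and $1\le a\le4$, be isometries on
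$\H$ with pairwise orthogonal ranges, and let
$\eta_1,\eta_2,\ldots\in\H$. There is a unit vector $z\in\bbC^4$ such
that the isometries $S_k=\sum_az_aS_{k,a}$, which have pairwise
orthogonal ranges, satisfy
\[
\eta_i\in\ran(I-F^*)
\]
for every $i$ and every contraction $F\in\J(S_1,\dots,S_N)$.
\end{lem}

\Prf Let $E_l(z)$ be the projection onto the span of the ranges of
all words of length $l$ in $S_1,\dots,S_N$. The row of all words of
length $l$ in the $S_{k,a}$ is an isometry
\[
\Sigma_l:(\bbC^N)^{\otimes l}\otimes(\bbC^4)^{\otimes l}\otimes\H
\longrightarrow\H ,
\]
and $E_l(z)=\Sigma_l(I\otimes p_z^{\otimes l}\otimes I)\Sigma_l^*$,
where $p_z$ is the projection onto $\bbC z$. Integrate over the unit
sphere of $\bbC^4$ with respect to its invariant probability measure.
By Schur's lemma, $\int p_z^{\otimes l}\,dz$ is
$\binom{l+3}{3}^{-1}$ times the projection onto the symmetric
tensors. Hence
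\[
\int\sum_{l\ge1}\|E_l(z)\eta_i\|\,dz\le
\|\eta_i\|\sum_{l\ge1}\binom{l+3}{3}^{-1/2}<\infty .
\]
Choose $z$ for which the integrand is finite for every $i$. If
$F\in\J(S)$ is a contraction, then $F^l=E_l(z)F^l$, and so
$\|F^{*l}\eta_i\|\le\|E_l(z)\eta_i\|$. Thus
$\sum_{l\ge0}F^{*l}\eta_i$ converges, and $I-F^*$ maps its sum to
$\eta_i$. \bx

\section{The Geometry Of The Unit Ball}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a countable directed graph with the uniform aperiodic
path property, and let $\lambda_1,\dots,\lambda_m$ be a system of
weights. If $A\in\Lg$ and $\|A\|\le1-2\max_j\lambda_j$, then
\[
A=\lambda_1V_1+\dots+\lambda_mV_m
\]
for some isometries $V_1,\dots,V_m\in\Lg$.
\end{thm}

\Prf If $\lambda=1/2$, then $A=0$ and unimodular scalars will do. So
let $\lambda<1/2$, and write $A=(1-2\lambda)B$ with $\|B\|\le1$. Put
\[
t=\frac{\lambda}{1-\lambda} \qand \sigma=\frac{1-\lambda}{1+\lambda},
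\]
both of which lie in $(0,1)$.

\emph{Step 1: an auxiliary weight.} Choose isometries
$S_1,\dots,S_{m+2}$ in $\Lg$ by Lemma~\ref{random}, where the
$\eta_i$ are the images under $(I-BB^*)^{1/2}$ of a dense sequence in
$\H_G$. Put $\lambda_0=\lambda$, and apply Proposition~\ref{rows} to
the $m+1$ weights $\lambda_j/(1+\lambda)$, $0\le j\le m$. We obtain
isometries $U_j\in\sigma I+\J(S)$ and $T_j\in\J(S)$ with
$U_j^*T_j=0$ and
\begin{equation}\label{sums}
\sum_{j=0}^m\lambda_jU_j=(1-\lambda)I,\qquad
\sum_{j=0}^m\lambda_jT_j=0 .
\end{equation}
Define
\[
Z=(I-tU_0)^{-1},\qquad Y=Z(I-U_0),\qquad W=ZT_0 .
\]
The isometries $U_0^kT_0$, $k\ge0$, have pairwise orthogonal ranges,
so $W^*W=(1-t^2)^{-1}I$.

\emph{Step 2: factorization.} The operator
$F=(U_0-\sigma I)(I-\sigma U_0)^{-1}$ is a contraction in $\J(S)$, and
\[
I-F=(1+\sigma)(I-\sigma U_0)^{-1}(I-U_0).
\]
Hence $\ran Y^*=\ran(I-F^*)$, and this space contains every $\eta_i$.
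Theorem~\ref{szego}, applied to $B$ and $\sqrt{t/2}\,Y$, provides
$X_0\in\Lg$ with
\begin{equation}\label{xzero}
|X_0|^2=I-|B|^2+\tfrac t2|YB|^2 .
\end{equation}

\emph{Step 3: a second fixed point.} Let $\kappa=(1+2t)/(1-t^2)$.
There is an $X\in\Lg$ with
\[
X=\kappa^{-1/2}\Big(S_1X_0+\sqrt{t/2}\,S_2(YB-2WX)\Big),
\]
because the right side has Lipschitz constant
$\sqrt{2t/(1+2t)}<1$ as a function of $X$. By (\ref{fold}),
(\ref{xzero}) and the parallelogram law,
\begin{align*}
\kappa|X|^2&=I-|B|^2+\tfrac t2\big(|YB|^2+|YB-2WX|^2\big)\\
&=I-|B|^2+t|YB-WX|^2+t|WX|^2 .
\end{align*}
Since $|WX|^2=(1-t^2)^{-1}|X|^2$, this reduces to
\begin{equation}\label{xsquare}
|X|^2=(1-t)\big(I-|B|^2+t|YB-WX|^2\big).
\end{equation}

\emph{Step 4: the isometries.} Put
\[
C=Z\big((1-t)B+tT_0X\big) \qand V_j=U_jC+T_jX,\quad 0\le j\le m .
\]
Multiplying the definition of $C$ by $I-tU_0$ gives
\begin{equation}\label{segment}
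C=(1-t)B+tV_0 .
\end{equation}
Consequently $t(B-V_0)=B-C=t(YB-WX)$, that is, $B-V_0=YB-WX$.

Every $|V_j|^2$ equals $M=|C|^2+|X|^2$. By (\ref{segment}),
\[
|C|^2=(1-t)|B|^2+tM-t(1-t)|B-V_0|^2 .
\]
Adding (\ref{xsquare}), we get $M=(1-t)I+tM$. So $M=I$, and all the
$V_j$ are isometries. Finally, (\ref{sums}) and (\ref{segment}) give
\[
\sum_{j=1}^m\lambda_jV_j=(1-\lambda)C-\lambda V_0
=(1-\lambda)(1-t)B=A ,
\]
as required. \bx

\begin{cor}\label{means}
Let $G$ have the uniform aperiodic path property and let $A\in\Lg$.
If $\|A\|\le1-2/m$, then $A$ is the average of $m$ isometries in
$\Lg$. In particular, if $\|A\|\le1-1/k$, then $A$ is the average of
$2k$ isometries.
\end{cor}

\subsection{Optimality Of The Radius}

In \cite{KaP} the constant $1-2/m$ is tested on a non-unitary
isometry. In $\Lg$ the obstruction comes from invertible operators,
because there are so few unitaries.

\begin{lem}\label{diagonal}
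Let $G$ be any countable directed graph. Suppose that $A\in\Lg$ is
invertible, and that $A=\sum\lambda_iV_i$ is a convex combination of
isometries in $\Lg$. If $\|A^{-1}\|^{-1}>1-2\lambda_j$ for some $j$,
then $V_j=\sum_xv_xP_x$ for some unimodular scalars $v_x$.
\end{lem}

\Prf Suppose that $V=V_j$ is not unitary, and let $t\ge0$ be the
largest number for which $V+tA$ is not invertible. A non-invertible
limit of invertible operators is not bounded below. So $t>0$, and
there are unit vectors $\zeta_n$ with $(V+tA)\zeta_n\to0$. Then
$\|A\zeta_n\|\to1/t$, whence $1/t\ge\|A^{-1}\|^{-1}$, and
\[
1-\lambda_j\ge\lim_n\|(A-\lambda_jV)\zeta_n\|=\frac1t+\lambda_j
>1-\lambda_j .
\]
This contradiction shows that $V$ is unitary. Thus $V^*=V^{-1}$
belongs to $\Rg'=\Lg$ and leaves $\H_{\ge1}$ invariant. It follows
that $V\xi_x\in\H_x\ominus(\H_x\cap\H_{\ge1})=\bbC\xi_x$, say
$V\xi_x=v_x\xi_x$. As $V$ commutes with $\Rg$, we have
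$V=\sum v_xP_x$. \bx

\begin{thm}\label{sharp}
Let $G$ be a countable directed graph with at least one edge.
\begin{itemize}
\item[(i)] If $m\ge2$ and $\beta>1-2/m$, then some $A\in\Lg$ with
$\|A\|<\beta$ is not an average of $m$ isometries in $\Lg$.
\item[(ii)] Suppose $G$ contains a loop. For every system of weights
with $\lambda\le1/2$ and every $\beta>1-2\lambda$, some $A\in\Lg$ with
$\|A\|<\beta$ is not of the form $\sum\lambda_jV_j$ with isometries
$V_j\in\Lg$.
\end{itemize}
\end{thm}

\Prf For (i), let $A=tI+\varepsilon L_e$, where $e$ is an edge and
$1-2/m<t-\varepsilon<t+\varepsilon<\beta$. Then
$\|A^{-1}\|^{-1}\ge t-\varepsilon$. If $A$ were an average of $m$
isometries, Lemma~\ref{diagonal} would apply to all of them, and $A$
would be diagonal in the basis $\{\xi_w\}$. It is not.

For (ii), let $w$ be a loop at $x$, so that $L_w$ is a unilateral
shift on $P_x\H_G$. Fix $t$ with $1-2\lambda<t<\beta$. There is a
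function $f$ in the disc algebra, with $t<|f|<\beta$ on the closed
disc, whose range meets every ray from the origin. Indeed, take a
positive multiple of $e^g$, where $g$ is a conformal map onto the
inside of a thin ellipse around $[-\pi i,\pi i]$. Put
$A=f(L_w)P_x+tP_x^\perp$. Then $\|A\|<\beta$ and
$\|A^{-1}\|^{-1}\ge t$. Suppose $A=\sum\lambda_iV_i$, and let
$\lambda_j=\lambda$. By Lemma~\ref{diagonal}, $V_j$ acts on $P_x\H_G$
as a unimodular scalar $v$. Hence
\[
1-\lambda\ge\|A-\lambda V_j\|\ge\|f-\lambda v\|_\infty>t+\lambda
>1-\lambda ,
\]
which is absurd. \bx

\begin{rem}
By (i), for $k\ge2$ the number $2k$ in Corollary~\ref{means} cannot be
lowered for any graph, even under the strict inequality
$\|A\|<1-1/k$. We do not know whether the radius in
Theorem~\ref{main} is optimal when the weights are unequal and $G$
has no loops.
\end{rem}

\subsection{Other Directed Graphs}

By Lemma~\ref{graph}, condition (i) below says that $G$ has the
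uniform aperiodic path property once its isolated vertices are
deleted.

\begin{thm}\label{classify}
The following are equivalent for a countable directed graph $G$:
\begin{itemize}
\item[(i)] Every sink is isolated, and every vertex-simple loop has
an exit.
\item[(ii)] The conclusion of Theorem~\ref{main} holds for every
system of weights.
\item[(iii)] The convex hull of the isometries in $\Lg$ contains the
open unit ball.
\item[(iv)] Every element of $\Lg$ is a linear combination of
isometries in $\Lg$.
\end{itemize}
\end{thm}

\Prf Under (i), $\Lg$ is the direct sum of an algebra covered by
Theorem~\ref{main} and an $\ell^\infty$ space indexed by the isolated
vertices. By the polygon inequality, a scalar of modulus at most
$1-2\lambda$ equals $\sum\lambda_j\omega_j$ with unimodular
$\omega_j$. This gives (ii). Clearly (ii) implies (iii), and (iii)
implies (iv). We show that (iv) fails if (i) does.

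Suppose an edge $e$ leads from $y$ to a sink $x$, and let $V\in\Lg$ be
an isometry. As $\H_x=\bbC\xi_x$, we have $V\xi_x=\omega\xi_x$ with
$|\omega|=1$. Then $V\xi_e=R_eV\xi_x=\omega\xi_e$, and so
$(V\xi_y,\xi_e)=0$. Since $(L_e\xi_y,\xi_e)=1$, the operator $L_e$ is
not in the span of the isometries.

Next suppose $c$ is a vertex-simple loop at $x$, of length $d$, with
no exit. Every path with source $x$ is uniquely $wc^k$, where $w$ is
one of the $d$ paths from $x$ of length less than $d$. This identifies
$\H_x$ with $H^2\otimes\bbC^d$, and $R_c$ with multiplication by $z$.
So each $A\in\Lg$ acts on $\H_x$ as a $d\times d$ matrix over
$H^\infty$, one of whose entries is
\[
f_A(z)=\sum_{k\ge0}(A\xi_x,\xi_{c^k})z^k .
\]
If $A$ is an isometry, its matrix $\Theta$ is unitary almost
everywhere on the circle. Then $\theta=\det\Theta$ is inner, and
$\theta\Theta^*$ is the adjugate of $\Theta$. Hence
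$\theta\overline{f_A}\in H^\infty$. By taking products of inner
functions, we see that such a $\theta$ exists for every linear
combination $A$ of isometries.

For $A=\exp(L_c)$ we have $f_A(z)=e^z$. If
$\theta\overline{f_A}=g\in H^\infty$, then $\theta(z)e^{1/z}-g(z)$ is
bounded and analytic for $1/2<|z|<1$, with zero boundary values
almost everywhere on the unit circle. So it vanishes identically, and
$e^{1/z}=g/\theta$ is meromorphic at $0$. This is false. \bx

\begin{rem}
The last argument is the pseudocontinuation obstruction of Douglas,
Shapiro and Shields \cite{DSS}. It applies in particular to
$H^\infty$. Marshall's theorem \cite{Mar} says that the unit ball of
$H^\infty$ is the \emph{closed} convex hull of the inner functions,
and the comment on $H^\infty$ in \cite[Remark 4.7]{KK} must be read in
that sense. Finite convex combinations do not cover the open ball.
\end{rem}

\section{Arbitrary Cuntz--Krieger--Toeplitz Families}

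Let $\{S_e,P_x\}$ be a CKT family for $G$ on $\H$. Let $\fS$ be the
$\wot$-closed algebra and $\fM$ the von Neumann algebra that it
generates. A nonzero vector $\zeta$ is \emph{wandering} if the vectors
$S_w\zeta$ are pairwise orthogonal. We need part of the structure
theorem of Davidson, Dor-On and Li, which for one vertex comes from
\cite{DKP} and Kennedy \cite{Ken}.

\begin{thm}\label{structure}
\cite{DDL} There is a projection $P\in\fS$ such that $\fS P=\fM P$,
and such that $P^\perp\H$ is invariant for $\fS$ and is the closed
span of the wandering vectors.
\end{thm}

\begin{thm}\label{general}
Let $G$ be a countable directed graph with the uniform aperiodic path
property, and let $\fS$ be generated by any CKT family for $G$. Then
Theorem~\ref{main} holds with $\fS$ in place of $\Lg$.
\end{thm}

\Prf By Lemma~\ref{graph}, $\fS$ contains isometries with orthogonal
ranges. The proof of Theorem~\ref{main} used the particular algebra
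$\Lg$ only to choose the $S_k$ so that (\ref{xzero}) has a solution.
We keep the notation of that proof, and write $q\in\fM$ for the right
side of (\ref{xzero}). If $P=I$, then $\fS=\fM$ and $X_0=q^{1/2}$
works for any choice of the $S_k$. So assume $P\ne I$.

The nonzero components $P_x\zeta$ of a wandering vector are wandering.
For a wandering unit vector $\zeta\in P_x\H$, the map
$\xi_w\mapsto S_w\zeta$ is an isometry $J_\zeta:\H_x\to\H$ which
intertwines the generators of $\Lg$ with those of $\fS$. The ranges
of these maps are invariant for $\fS$ and span $P^\perp\H$. Let $G'$
be the subgraph induced on the vertices $x$ for which such a $\zeta$
exists. No edge leaves $G'$, because $S_e\zeta$ is wandering when
$s(e)=x$. So $G'$ has the uniform aperiodic path property, and
$\H_{G'}=\bigoplus_{x\in G'}\H_x$.

There is a unital contractive homomorphism $\pi:\fS\to\fL_{G'}$,
$\wot$-continuous on bounded sets, with
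\[
TJ_\zeta=J_\zeta\,\pi(T)|_{\H_x}
\]
for all $T\in\fS$ and all $\zeta,x$ as above. Indeed, $J_\zeta^*TJ_\zeta$
depends only on $x$, and the direct sum of these compressions commutes
with $\mathfrak R_{G'}$. Both facts are clear for polynomials in the
generators and pass to $\wot$ limits. By invariance of the ranges,
$\pi$ preserves every relation $\sum_iT_i^*T_i'=cI$, with finitely many
terms and $c\in\bbC$.

We claim that each contractive column $N'$ of length two over
$\fL_{G'}$ equals $\pi(N)$ for a contractive column $N$ over $\fS$.
Using Ces\`aro means, $N'$ is a $\wot$ limit of contractive columns of
polynomials \cite[\S2]{DDL}. The map $L_w\mapsto S_w$, for paths in
$G'$, extends to a $*$-homomorphism (\cite{FR}; see \cite[\S2]{DDL}).
So the corresponding columns over $\fS$ are contractive, and any
$\wot$ cluster point serves as $N$.

Now take isometries $S_{k,a}\in\fS$ with pairwise orthogonal ranges.
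Choose $z$ by applying Lemma~\ref{random} to the $\pi(S_{k,a})$ and to
the images of a dense sequence under $(I-\pi(B)\pi(B)^*)^{1/2}$. Put
$S_k=\sum_az_aS_{k,a}$, and construct $U_0$ and $Y$ as in Step 1. Then
$\sqrt{t/2}\,Y=y(U_0)$ for a rational function $y$ which satisfies
$|y|^2\le2t/(1+t)^2\le1/2$ on the closed disc. By the Fej\'er--Riesz
theorem there is an $h$ in the disc algebra with $|h|^2+|y|^2=1$ on the
circle. Since $U_0$ extends to a unitary, $H=h(U_0)$ satisfies
$|H|^2+\frac t2|Y|^2=I$. Thus $q=I-|HB|^2$.

Step 2, carried out in $\fL_{G'}$, gives $X'\in\fL_{G'}$ with
$|\pi(HB)|^2+|X'|^2=I$. Lift the column $(\pi(HB),X')$ to a contractive
column $(N_1,N_2)$ over $\fS$. This contraction is isometric on the
range of each $J_\zeta$, hence on $P^\perp\H$. Also $N_1$ agrees with
$HB$ on these ranges, so $N_1P^\perp=HBP^\perp$. Therefore
\[
|N_2P^\perp|^2=P^\perp qP^\perp=|q^{1/2}P^\perp|^2 .
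\]
Polar decomposition gives a partial isometry $\Gamma\in\fM$ with
$\Gamma q^{1/2}P^\perp=N_2P^\perp$, whose initial projection $E$ is the
range projection of $q^{1/2}P^\perp$. Since $\fM P\subseteq\fS$, the
operators
\[
\Gamma q^{1/2}=N_2P^\perp+\Gamma q^{1/2}P \qand
E^\perp q^{1/2}=E^\perp q^{1/2}P
\]
belong to $\fS$. Moreover $q=|\Gamma q^{1/2}|^2+|E^\perp q^{1/2}|^2$, so
(\ref{fold}) yields a solution $X_0\in\fS$ of (\ref{xzero}). Steps 3
and 4 apply without change. \bx

For graphs with one vertex we obtain the following.

\begin{cor}
Let $\fS$ be the unital $\wot$-closed algebra generated by $n$
isometries with pairwise orthogonal ranges, $2\le n\le\infty$. Every
$A\in\fS$ with $\|A\|\le1-2/m$ is the average of $m$ isometries in
$\fS$.
\end{cor}

\begin{rem}
By Theorem~\ref{sharp}, no larger radius works for all free semigroup
algebras on $n$ generators, since $\fL_n$ is one of them. We make no
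claim of optimality for each individual $\fS$.
\end{rem}

\end{document}
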